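# Spatially partitioned many-body vortices as exact ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body vortices are fragmented states in which concentric clouds of one bosonic species carry their own circulations. Those with unequal circulations were introduced as excited states of a two-orbital ansatz. We prove that they describe the ground states of the full Hamiltonian at fixed total angular momentum, in the infinite-particle limit followed by the Thomas–Fermi limit. For generic concentric rings, every set of winding numbers occurs, including counter-rotating ones. Conversely, with two or more generic rings, the ground state at every angular momentum per particle is composed of such vortices. The lowest energy at each angular momentum is determined up to constant factors. We also show that the many-body vortex of the first kind, at its original parameters, is not the lowest state of its angular momentum.

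---

Quantized circulation is the way a superfluid stores angular momentum, and in Bose–Einstein condensates it is usually described by a single Gross–Pitaevskii orbital [1]. A state of sharp angular momentum may instead be fragmented, so that its reduced one-body density matrix has several macroscopic eigenvalues [2,3]. Fragmentation under rotation has been studied numerically in many settings, see, e.g., [4–6]. Rigorous results include the mean-field limit at fixed angular velocity [7], the lowest energy at fixed angular momentum (the yrast line) in the lowest Landau level [8], and mean-field giant vortices in a rotating annulus [9].

Klaiman and Alon [10] found spatially partitioned many-body vortices (MBVs) in a disk surrounded by an annulus. In an MBV of the first kind the two clouds have the same winding number, and in one of the second kind they do not. These states were computed with two orbitals at specially chosen barrier radii. The first kind was reported as the global minimum at its angular momentum, and the second kind as excited.

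The closest later work concerns two distinguishable species on a one-dimensional ring, in mean-field theory. Wu *et al.* [11] and Tang *et al.* [12] found that, for suitable strong repulsion, the pair of plane waves of least kinetic energy at its angular momentum becomes the yrast state. This arithmetic selection rule is theirs, and it reappears in part (c) of our theorem.

In the present work we treat the many-body problem for one species in the plane, with finite barriers, any number of clouds and no ansatz. Here bosons can tunnel between clouds, vortices can enter them, and the angular momentum need not match any set of windings.

Consider $N$ bosons with the Hamiltonian

$$
\hat H=\sum_{i=1}^N\Big[-\tfrac12\Delta_i+gU(r_i)\Big]+\frac gN\sum_{i<k}W(x_i-x_k),\qquad W(x)=\frac{e^{-|x|^2/2\sigma^2}}{2\pi\sigma^2},\tag{1}
$$

where $x=(r,\varphi)$. The trap shape $U\ge0$ is radial and of class $C^2$, with $U/r^2\to\infty$. The Thomas–Fermi density is $\rho=(\mu-U)_+$, with $\mu$ fixed by $\int\rho=1$. We assume $\nabla U\neq0$ wherever $U=\mu$.

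The set $A=\{\rho>0\}$ then consists of concentric clouds $A_1,\dots,A_M$, ordered outwards. All are rings, except that $A_1$ may be a disk. A *pattern* is a vector $\mathbf l\in\mathbb Z^M$, with $l_1=0$ if $A_1$ is a disk. We define populations, flow energies and orbitals by

$$
p_j=\int_{A_j}\rho,\qquad \kappa_j=\int_{A_j}\frac{\rho}{2r^2},\qquad T(\mathbf l)=\sum_{\rm rings}\kappa_jl_j^2,\qquad \phi_j=\sqrt{\frac{\rho}{p_j}}\,1_{A_j}e^{il_j\varphi}.
$$

For phases $\alpha_j$ we put $u_{\mathbf l,\alpha}=\sum_j\sqrt{p_j}\,e^{i\alpha_j}\phi_j$.

Let $E_N(L)$ be the lowest eigenvalue of (1) at total angular momentum $L$. We first take $N\to\infty$ with $L/N\to\nu$, at fixed $g$ and $\sigma$. We show below that the yrast line

$$
\varepsilon(\nu)=\lim\,[E_N(L)-E_N(0)]/N
$$

exists, and that the unit-trace reduced density matrices of exact ground states converge in trace norm along subsequences. Let $\gamma^{(k)}$ denote any such limit.

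What are these states at strong coupling? The answer is governed by

$$
\Phi(\nu)=\min_{\mathbf l}\Big[T(\mathbf l)+|\nu-\mathbf p\cdot\mathbf l|^{1/2}\ln g\Big].\tag{2}
$$

**Theorem.** *Let $g\to\infty$ with $g\sigma^2$ bounded. Let $\nu$ be bounded; it may depend on $g$.*

*(a) There are constants $c,C>0$ such that*

$$
c\,\Phi(\nu)-o(1)\le\varepsilon(\nu)\le C\,\Phi(\nu)+o(1).
$$

*(b) Suppose that $\inf_{\mathbf l}|\nu-\mathbf p\cdot\mathbf l|\to0$. Then there are probability measures $P_g$ on patterns and phases such that, for every $k$,*

$$
\Big\|\gamma^{(k)}-\int|u_{\mathbf l,\alpha}^{\otimes k}\rangle\langle u_{\mathbf l,\alpha}^{\otimes k}|\,dP_g\Big\|_1\to0 .
$$

*For every pattern that occurs, the bracket in (2) is at most $C\Phi+o(1)$, and $\mathbf p\cdot\mathbf l-\nu\to0$.*

*(c) Let $\mathbf l$ be a fixed pattern that uniquely minimizes $T$ among the patterns with the same $\mathbf p\cdot\mathbf l$. Suppose that*

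$$
|\nu-\mathbf p\cdot\mathbf l|\,(\ln g)^2\to0.
$$

*Then $\varepsilon(\nu)\to T(\mathbf l)$, and only $\mathbf l$ occurs in (b). If the $l_j$ are pairwise distinct, then*

$$
\Big\|\gamma^{(1)}-\sum_{j=1}^Mp_j|\phi_j\rangle\langle\phi_j|\Big\|_1\to0.\tag{3}
$$

The proof is in the Supplemental Information. Its physical content is as follows. Strong repulsion freezes the density, so a vortex-free state has angular momentum $\mathbf p\cdot\mathbf l$ per particle. A vortex at depth $a$ inside an edge costs about $a\ln g$ and shifts the angular momentum by about $a^2$. This gives the square root in (2).

We begin with the geometry of [10], a disk and an annulus. The patterns are $(0,l)$, and each is the ground state near $\nu=lp_2$. No tuning of the barrier radius is needed. For equal populations and $L=N$, the ground state is therefore the MBV of the *second* kind $(0,2)$, with natural occupations tending to 50% each.

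Next, let all clouds be rings, with rationally independent $p_j$. This excludes only a set of populations of measure zero. Then $\mathbf p\cdot\mathbf l$ determines $\mathbf l$, so **every pattern is a ground state**. One trap thus supports all $M$-fold fragmented MBVs with distinct windings, and the total angular momentum selects among them. For two rings these include the patterns $(-1,3)$ and $(2,0)$ of [10]. Fixing $L$ is essential here: minimizing $T-\Omega\,\mathbf p\cdot\mathbf l$ at fixed angular velocity $\Omega$ yields only co-rotating patterns whose windings do not decrease in size outwards.

The converse holds too. If two rings have an irrational population ratio, the numbers $\mathbf p\cdot\mathbf l$ are dense, and (b) applies at **every** $\nu$. Since $\gamma^{(1)}$ commutes with rotations, (b) also shows that for fixed noninteger $\nu$ no natural occupation exceeds $1-\min_jp_j+o(1)$.

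Part (a) has two further consequences. First, the window in (c) has the optimal scale. If $\nu\to\mathbf p\cdot\mathbf l$ but $|\nu-\mathbf p\cdot\mathbf l|(\ln g)^2\to\infty$, then $\Phi$, and hence $\varepsilon$, diverges.

Second, take two rings with $p_2$ a quadratic irrational. The patterns with $|\mathbf l|\le K$ give $O(K)$ values of $\mathbf p\cdot\mathbf l$ in $[0,1]$. Their gaps are $O(1/K)$, because $p_2$ has a bounded continued fraction. Balancing $K^2$ against $K^{-1/2}\ln g$ gives

$$
\sup_{0\le\nu\le1}\varepsilon(\nu)\asymp(\ln g)^{4/5}.
$$

We turn to MBVs of the first kind. For two equally populated rings at $L=N$, part (c) selects $(1,1)$ if $\kappa_1<3\kappa_2$ and $(0,2)$ if $\kappa_1>3\kappa_2$. At a finite barrier, the theorem leaves open the coherence between clouds of equal winding. If impenetrable walls separate the clouds, (3) holds for equal windings as well, for ground states with a definite number of bosons in each compartment.

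The system of [10] is weakly coupled and lies outside the theorem, but its energetics can be tested directly.

**Proposition.** *Take the trap and interaction of [10], with $N=100$, $\lambda_0=0.02$, $\sigma=0.25$ and barrier radius $R=4.04$. Every state in which all bosons have angular momentum one has energy at least $63$. There is a partitioned state with $L=100$ and energy below $62$.*

The MBV of the first kind in [10] is therefore not the global minimum at $L=N$.

In conclusion, MBVs are the generic ground states, at fixed angular momentum, of a strongly coupled gas on concentric rings. Their fragmentation persists at infinite particle number and finite barrier height. It is enforced by symmetry, in the sense of [3]. The theorem is asymptotic and gives no rate in $N$. Away from the windows of (c), it allows a mixture of competing patterns, and deciding between them would require a finer energy expansion.

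# Supplemental Information

Write $W=G*G$, with $G$ a normalized Gaussian. Unlabelled norms are $L^2$ norms. For normalized $u$, define

$$
\mathcal E[u]=\int\Big(\tfrac12|\nabla u|^2+gU|u|^2\Big)+\frac g2\big\|G*|u|^2\big\|^2,\qquad \nu[u]=\langle u,\hat L_zu\rangle,
$$

and $e(\nu)=\inf\{\mathcal E[u]:\nu[u]=\nu\}$.

We use the following elementary construction twice. Let $\zeta=e^{i\alpha}b(r)e^{im\varphi}$ be normalized, with $\alpha$ chosen so that $\mathrm{Re}\langle u,\zeta\rangle=0$. Then

$$
y=\sqrt{1-t}\,u\pm\sqrt t\,\zeta\quad\text{satisfies}\quad\|y\|=1,\quad\nu[y]=(1-t)\nu[u]+tm.\tag{S1}
$$

## I. The infinite-particle limit at definite angular momentum

In this section $g$ and $\sigma$ are fixed. We use the quantum de Finetti theorem in the following form [13]. If the one-body density matrices of a sequence of $N$-boson states are precompact in trace norm, then along a subsequence

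$$
\gamma_N^{(k)}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,dP(u)\tag{S2}
$$

in trace norm for all $k$, where $P$ is a probability measure on the unit sphere.

**Lemma 1.** *If $L/N\to\nu$, then $E_N(L)/N\to e(\nu)$. Ground states satisfy (S2) along subsequences, with $P$ concentrated on minimizers for $e(\nu)$.*

*Proof.* For the upper bound it suffices to consider $u\in C_c^\infty$ with $\nu[u]=\nu$, since (S1) corrects the constraint after approximation.

Put $n=\lceil\tau N\rceil$ with $\tau>0$ small, and decompose $u^{\otimes(N-n)}$ into components of definite angular momentum $L'$. To each component add $n$ bosons in a fixed ring surrounding the support of $u$. Distribute them over two adjacent angular momenta so that they carry $L-L'$ in total. The supports are disjoint, so symmetrization does not change the energy. The added energy, including interactions, is at most $C_u[n+(L-L')^2/n]$.

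Each resulting state has angular momentum exactly $L$. Average their energies with the weights of the decomposition. The mean of $(L-L')^2$ is at most $C_un^2+o(N^2)$, so

$$
\limsup E_N(L)/N\le\mathcal E[u]+C_u\tau .
$$

Letting $\tau\to0$ and optimizing over $u$ gives the upper bound.

For ground states, $\mathrm{Tr}(-\Delta+U)\gamma_N^{(1)}$ is therefore bounded, and (S2) applies. Since $W$ is bounded, lower semicontinuity gives $\liminf E_N(L)/N\ge\int\mathcal E\,dP$.

It remains to show that $\nu[u]=\nu$ almost surely. Let $a_m=\hat L_z1(|\hat L_z|\le m)$. Since $\hat L_z$ commutes with $r$ and $U/r^2\to\infty$,

$$
|\hat L_z-a_m|\le\epsilon_m(\hat L_z^2/r^2+U),\qquad\epsilon_m\to0 .
$$

Hence the ground-state expectation of $|N^{-1}\sum_ia_m^{(i)}-L/N|$ is at most $C\epsilon_m$. By (S2), the bounded observable $N^{-1}\sum_ia_m^{(i)}$ converges in moments, and thus in law, to $\langle u,a_mu\rangle$ under $P$. It follows that $\int|\nu[u]-\nu|\,dP\le C\epsilon_m$ for every $m$. ∎

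## II. The frozen density and a vortex at the edge

From now on $g\to\infty$ and $\Lambda=\ln g$. A quantity is *negligible* if it is $O(g^{-c})$ for some $c>0$, and $\approx$ denotes equality up to a negligible error. Such errors remain negligible when multiplied by powers of $\Lambda$. On $A$, the density $\rho$ is comparable to the distance from $\partial A$. The outer radius of $A$ is denoted $R_*$.

Let $\eta>0$ be the unconstrained minimizer of $\mathcal E$. It is radial, by strict convexity in the density. Its Euler–Lagrange equation gives the decoupling identity of Lassoued and Mironescu [14], which here reads

$$
F[u]:=\mathcal E[u]-\mathcal E[\eta]=\tfrac12\int\eta^2\Big|\nabla\frac u\eta\Big|^2+\frac g2\big\|G*(|u|^2-\eta^2)\big\|^2.\tag{S3}
$$

By Lemma 1, $\varepsilon(\nu)=\min\{F[u]:\nu[u]=\nu\}$.

**Lemma 2.** *If $F[u]=O(\Lambda)$, then*

$$
\|\nabla u\|^2+g\int(U-\mu)_+|u|^2+g\big\|G*|u|^2-\rho\big\|^2+g\big\||u|^2-\rho\big\|_1^2\le C\Lambda.\tag{S4}
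$$

*Moreover, $\eta\approx\sqrt\rho$ uniformly for $r\ge r_0:=g^{-1/10}$.*

*Proof.* For $x\in A$ and all $z$ we have $\rho(x+z)\ge\rho(x)-\nabla U(x)\cdot z-C|z|^2$. Hence $\rho\le G*\rho+C\sigma^2$ everywhere. Using $U-\mu=(U-\mu)_+-\rho$ and $f=G*|u|^2$, we find

$$
\mathcal E[u]-g\mu+\frac g2\|\rho\|^2\ge\tfrac12\|\nabla u\|^2+g\int(U-\mu)_+|u|^2+\frac g2\|f-\rho\|^2-C .
$$

For the normalized function $u_0\propto\rho/(\rho+g^{-1/2})^{1/2}$, the left side is at most $\frac12\|\nabla u_0\|^2+\frac g2\|u_0^2-\rho\|^2\le C\Lambda$. This bounds the first three terms of (S4). The fourth follows from

$$
\big\||u|^2-f\big\|_1\le C\sigma\|\nabla u\|,\qquad\|f-\rho\|_1=2\int(\rho-f)_+\le C\|f-\rho\|.
$$

For $r,r'\ge r_0$, radial symmetry gives $|\eta(r)-\eta(r')|\le C(\Lambda|r-r'|/r_0)^{1/2}$. The same bound holds for $\sqrt\rho$. A deviation $|\eta-\sqrt\rho|=\beta$ therefore stays above $\beta/2$ on a radial interval of length $c\beta^2r_0/\Lambda$. Since $\|\eta-\sqrt\rho\|^2\le\|\eta^2-\rho\|_1$, we obtain $\beta^4r_0^2/\Lambda\le C\sqrt{\Lambda/g}$. So $\beta$ is negligible. ∎

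**Lemma 3.** *If $T(\mathbf l)=O(\Lambda)$ and $\delta=|\nu-\mathbf p\cdot\mathbf l|$ is bounded, then*

$$
\varepsilon(\nu)\le\big(\sqrt{T(\mathbf l)}+C\delta^{1/4}\sqrt\Lambda\big)^2+o(1).
$$

*Proof.* Choose a fixed closed shell inside each gap between clouds, and one inside the central hole if there is one. Call their union $B$. Let $0\le\chi\le1$ be smooth and radial, equal to one outside $B$ and zero near the middle circle of each shell. These circles divide the plane into compartments. Put $l(r)=l_j$ in the compartment containing $A_j$, and $l(r)=0$ in an empty central compartment.

For $z\in\mathbb C$ and a fixed positive integer $n$, define the vortex–antivortex pair

$$
q(z)=\min\{1,g|z-1|,g|z+1|\}\,\exp\Big(in\chi_0(z)\,\mathrm{Arg}\frac{z+1}{z-1}\Big).
$$

Here $\chi_0$ is smooth, equal to one for $|z|\le2$ and zero for $|z|\ge3$. Then $\int|\nabla q|^2\le C\Lambda$.

Let $q_a(x)=q((x-R_*)/a)$ for $0<a\le a_0$, with $a_0$ small and fixed. Put $q_{-a}=\bar q_a$ and $q_0=1$. The trial function is

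$$
u_a=Z^{-1/2}\,\eta\,\chi\, e^{il(r)\varphi}q_a,
$$

with $Z$ the normalization constant.

By Lemma 2, $\int_B\eta^2$ and $1-Z$ are $O(\Lambda/g)$, and $\sup_B\eta$ is negligible. The last term of (S3) is thus at most

$$
Cg\Big[(1-Z)^2+\int_B\eta^4+g^{-2}\Big]\approx0 .
$$

Where $q_a\ne1$, we have $\eta^2\le C|a|$ up to a negligible error. The triangle inequality in the first term of (S3) then gives, up to a negligible error,

$$
F[u_a]\le\big(\sqrt{T(\mathbf l)}+C\sqrt{|a|\Lambda}\big)^2 .
$$

On the circle of radius $r$, the phase of $q_a$ winds $n\,\mathrm{sgn}\,a$ times if $|r-R_*|<|a|$, and zero times otherwise. The cores contribute $O(1/g)$ to the angular momentum. Hence

$$
\nu[u_a]\approx\mathbf p\cdot\mathbf l+n\,\mathrm{sgn}(a)\int_{R_*-|a|<r<R_*}\rho .
$$

The integral is at least $ca^2$, and $\nu[u_a]$ is continuous in $a$. Fix $n$ so large that $nca_0^2>\delta+1$. The intermediate value theorem gives an $a$ with $\nu[u_a]=\nu$ and $|a|\le C\sqrt\delta$, up to a negligible error. ∎

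## III. Quantization of the circulation in each cloud

Write $j(v)=\mathrm{Im}(\bar v\nabla v)$, $J=j(u)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Set

$$
A(w)=\{x\in A:\mathrm{dist}(x,\partial A)>w\},\qquad h=\Lambda^{-3}.
$$

**Lemma 4.** *There is $c_0>0$ with the following property. If $E=F[u]\le c_0\Lambda$, then some pattern $\mathbf d$ satisfies*

$$
T(\mathbf d)\le CE+o(1),\qquad|\nu[u]-\mathbf p\cdot\mathbf d|\le C(E/\Lambda)^2+C\Lambda^{-5/2}.
$$

*If $E$ is bounded, then $T(\mathbf d)\le E+o(1)$.*

The main step is a weighted Jacobian estimate, of the kind introduced by Jerrard and Soner [15]. We prove it by averaging over smoothing lengths, an idea from the work of Bourgain, Brezis and Mironescu [16].

*Proof. Step 1: truncation.* On $A(h/4)$ put $v=u/\max(\eta,|u|)$. If $A_1$ is a disk, replace $v$ in $r<r_0$ by the harmonic extension of its boundary values. By scale invariance, the Dirichlet integral of this extension is at most a constant times that of $v$ on $r_0<r<2r_0$.

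Then $|v|\le1$. Equation (S3) and Lemma 2 give, on $A(h/4)$,

$$
\int\rho|\nabla v|^2\le CE,\qquad\int(1-|v|^2)\approx0,\qquad\|u-\sqrt\rho\,v\|\approx0,\qquad\|J-\rho j(v)\|_1\approx0 .
$$

For the last bound, use $|J-\eta^2j(v)|\le2(|u|-\eta)_+|\nabla u|$ for $r\ge r_0$, and the Cauchy–Schwarz inequality for $r<r_0$.

*Step 2: smoothing.* Let $v_t$ be the convolution of $v$ with a smooth, nonnegative, radial mollifier of radius $t\in[g^{-2b},g^{-b}]$. Take $b>0$ so small that $t^{-2}\int(1-|v|^2)\approx0$.

For $f\in H^1(\mathbb R^2)$, Plancherel's theorem gives

$$
\int_0^\infty t^{-3}\|f-f_t\|^2dt\le C\|\nabla f\|^2 .
$$

Cover $A(h/2)$ with boundedly overlapping disks whose radii are a small fixed fraction of their distance from $\partial A$. On each, apply this inequality to a cutoff times $v$ minus its local mean, and use Poincaré's inequality. Summing with the weight $\rho$ yields

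$$
\int_{g^{-2b}}^{g^{-b}}\frac{dt}{t^3}\int_{A(h/2)}\rho|v-v_t|^2\le CE .
$$

Since $\int dt/t=b\Lambda$, some $t$ satisfies $t^{-2}\int_{A(h/2)}\rho|v-v_t|^2\le CE/\Lambda$. For this $t$,

$$
t^{-2}\int_{A(h/2)\cap\{|v_t|<3/4\}}\rho\le C(E/\Lambda+h).\tag{S5}
$$

We have $|\nabla v_t|\le C/t$. So any point of $A(h)$ with $|v_t|\le1/2$ is the center of a disk of radius $ct$ on which $|v_t|<3/4$. By (S5), no such point lies in $A(w)$, where $w=C'(E/\Lambda+h)$ with $C'$ large.

Set $\tilde v=v_t/\max(\frac12,|v_t|)$ and $\omega=\mathrm{curl}\,j(\tilde v)=2\det\nabla\tilde v$. The vorticity $\omega$ vanishes where $|v_t|>1/2$ and is at most $C/t^2$ in modulus elsewhere. Therefore

$$
|\tilde v|=1\text{ and }\omega=0\text{ on }A(w),\qquad\int_{A(h)}\rho^2|\omega|\le Cw^2.\tag{S6}
$$

Take $c_0$ small and let $d_j$ be the winding number of $\tilde v$ in $A_j\cap A(w)$. It is zero for a disk, so $\mathbf d$ is a pattern. Also $|d_j|\le C\sqrt\Lambda$.

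*Step 3: the current.* On $A(h/2)$, $\|v-\tilde v\|$ is negligible, while $\|\nabla v\|$ and $\|\nabla\tilde v\|$ are bounded by powers of $\Lambda$. We also have the identity

$$
j(v)-j(\tilde v)=\mathrm{Im}\big[\overline{(v-\tilde v)}\,\nabla(v+\tilde v)\big]+\nabla\,\mathrm{Im}\big[\overline{\tilde v}\,(v-\tilde v)\big].
$$

Hence, for vector fields $Y$ supported in $\overline{A(h)}$ with $|Y|+|\mathrm{div}\,Y|\le C$,

$$
\int\frac J\rho\cdot Y\approx\int j(\tilde v)\cdot Y.\tag{S7}
$$

Now let $s\in C^1(A_j)$ satisfy $|s|\le C\rho^2$ and $|\nabla s|\le C\rho$. Then

$$
\Big|\int_{A_j}\frac J\rho\cdot\nabla^\perp s\Big|\le C(E/\Lambda)^2+C\Lambda^{-5/2}.\tag{S8}
$$

To see this, cut $s$ off between the distances $h$ and $2h$ from $\partial A$. By (S4), the error is at most $C\int_{A\setminus A(2h)}|J|\le Ch\sqrt\Lambda$. For the cut-off function, use (S7), integrate by parts and apply (S6).

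*Step 4: angular momentum.* Let $S(r)=(2\pi)^{-1}\int_{A_j\cap\{|x|<r\}}\rho$, so that $\nabla^\perp S=\rho\,x^\perp$ on $A_j$. Let $\Theta(r)$ be a fixed smooth step from $0$ to $1$, located well inside $A_j$ and away from the origin.

The function $s=S-p_j\Theta/2\pi$ is admissible in (S8), and (S7) gives $\int(J/\rho)\cdot\nabla^\perp\Theta\approx2\pi d_j$. Thus $\int_{A_j}J\cdot x^\perp=p_jd_j$, up to the error in (S8). By (S4), $\int_{A^c}r|J|\approx0$. Summing over $j$ proves the bound on $\nu[u]=\int J\cdot x^\perp$.

*Step 5: energy.* For each ring take a fixed smooth radial cutoff $0\le\chi_j\le1$ supported in $A_j\cap A(w)$. From (S3), $|\partial_\varphi u-id_ju|^2\ge0$ and (S7),

$$
E\ge\int\frac{|\partial_\varphi u|^2}{2r^2}\ge\sum_j\int\chi_j\Big(d_j\,J\cdot\nabla\varphi-\frac{d_j^2|u|^2}{2r^2}\Big)\approx\sum_jd_j^2\int\frac{\chi_j\rho}{2r^2}.
$$

This gives $T(\mathbf d)\le CE+o(1)$. If $E$ is bounded, then $\mathbf d$ is bounded and $w\to0$. We may then let $\chi_j$ increase to $1_{A_j}$ after $g\to\infty$, which gives the last claim. ∎

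## IV. From quantized circulation to the many-body vortex

Lemma 4 fixes the windings but not the phase within each cloud. The energy in (b) may diverge, so our energy bounds alone do not make the phase linear in $\varphi$. We use minimality instead.

**Lemma 5.** *If $F[u]=O(\Lambda)$ and $|\nu[u]-\nu|=O(\sqrt{\Lambda/g})$, then $\varepsilon(\nu)\le F[u]+o(1)$.*

*Proof.* Use (S1), with $b$ a rescaled smooth bump in $R_*+h<r<R_*+2h$. Take $m=\pm\lceil\sqrt{gh}\,\rceil$ with the sign of $\nu-\nu[u]$. The constraint $\nu[y]=\nu$ is met with $0\le t\le C\Lambda^2/g$.

Write $\mathcal E[u]-g\mu\|u\|^2=Q[u]+I[u]$, with $Q$ quadratic and $I$ quartic. By (S4), $Q+2I\ge-C\sqrt{g\Lambda}$. Replacing $u$ by $\sqrt{1-t}\,u$ changes $Q+I$ by $-t(Q+2I)+t^2I$, so any increase is negligible.

Choose the sign in (S1) so that the term linear in $\zeta$ is nonpositive. We have $|G*(\bar u\zeta)|^2\le(G*|u|^2)(G*|\zeta|^2)$ and $|\zeta|^2\le C/h$. The remaining terms are therefore at most

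$$
Ct\Big(h^{-2}+m^2+gh+g\int|u|^2\,W*|\zeta|^2\Big)+Cgt^2/h .
$$

By (S4), the mass of $u$ beyond $R_*+h/2$ is at most $C\Lambda/(gh)$. Since $\sigma\le Cg^{-1/2}$, the last term in the parentheses is at most $C\Lambda/h^2$. The whole expression is $O(\Lambda^2h)=O(1/\Lambda)$. ∎

**Lemma 6.** *If $u$ minimizes $F$ at $\nu[u]=\nu$ and $F[u]=o(\Lambda)$, then $\min_\alpha\|u-u_{\mathbf d,\alpha}\|\to0$, with $\mathbf d$ from Lemma 4.*

*Proof. Step 1: the current is almost divergence free.* Let $\psi$ be real and supported in a fixed disk, with $|\nabla\psi|\le1$. For fixed $|\tau|\le1$, put $u'=ue^{-i\tau\psi}$. Since $\rho$ is radial,

$$
\nu[u']-\nu=-\tau\int(|u|^2-\rho)\,\partial_\varphi\psi=O\big(\sqrt{\Lambda/g}\big).
$$

Also $F[u']\le F[u]-\tau\int J\cdot\nabla\psi+\tau^2/2$. Apply Lemma 5 to $u'$, with $\tau$ of either sign and arbitrarily small. This gives

$$
\sup_\psi\Big|\int J\cdot\nabla\psi\Big|\to0.\tag{S9}
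$$

*Step 2: a test field.* Fix a small $w_0>0$ and let $D=A_j\cap A(w_0)$. For large $g$, (S6) lets us write $\tilde v=e^{i(d_j\varphi+\alpha_j+\theta)}$ on $D$, with $\theta$ single valued and of mean zero.

Let $f$ be $\mathrm{sgn}\,\theta$ minus its mean. Bogovskii's theorem [17] states that a mean-zero $f\in L^4(D)$ equals $\mathrm{div}\,X$ for some $X\in W_0^{1,4}(D)$ with $\|X\|_{W^{1,4}}\le C_D\|f\|_4$. Extended by zero, $X$ is thus bounded in $C^{1/2}$. For a ring, subtracting a bounded multiple of $\nabla^\perp\Theta$ also ensures $\int X\cdot\nabla\varphi=0$. By (S7),

$$
\int_D|\theta|=-\int X\cdot\nabla\theta\approx-\int\frac J\rho\cdot X.\tag{S10}
$$

*Step 3: decomposition.* We claim that on $A_j$

$$
X=\rho\nabla\psi+\nabla^\perp s,\qquad|\nabla\psi|\le C,\quad|s|\le C\rho^2,\quad|\nabla s|\le C\rho,\tag{S11}
$$

with $C$ depending on $w_0$ but not on $g$.

Solve $\mathrm{div}(\rho^{-1}\nabla s)=\mathrm{curl}(X/\rho)$ on $A_j\cap A(\epsilon)$ with zero boundary values. Then $\int|\nabla s|^2/\rho\le\int|X|^2/\rho\le C$. Poincaré's inequality and interior $C^{1,\alpha}$ estimates [18] bound $s$ and $\nabla s$ on $A_j\cap A(w_0/2)$, uniformly in $\epsilon$.

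In the remaining collars the equation is homogeneous and has the radial solution $|\int_{\rm edge}^r\rho(r')\,dr'/r'|$, which is comparable to $\rho^2$. The maximum principle gives $|s|\le C\rho^2$. Let $\epsilon\to0$ along a subsequence. Interior gradient estimates for $\Delta s=\nabla\ln\rho\cdot\nabla s$, on disks of radius comparable to $\rho$, then give $|\nabla s|\le C\rho$.

The field $(X-\nabla^\perp s)/\rho$ is bounded and curl free. In a ring its circulation $\Gamma$ satisfies

$$
\Gamma\int\rho\,\frac{dr}r=\int_{A_j}(X-\nabla^\perp s)\cdot\nabla\varphi=0 .
$$

The field is therefore a gradient, which proves (S11).

*Step 4: conclusion.* Normalize $\psi$ to vanish at one point. Extend it to a uniformly Lipschitz function supported near $A_j$ and away from the other clouds. Since $\int_{A^c}|J|\approx0$, Eqs. (S8)–(S11) give $\int_D|\theta|\to0$. Hence $u-\sqrt\rho\,e^{i(d_j\varphi+\alpha_j)}\to0$ in $L^2(D)$. By (S4), the mass outside $A(w_0)$ is $O(w_0^2)+o(1)$, and $w_0$ is arbitrary. ∎

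**Proof of the Theorem.** Taking $\mathbf l=0$ in (2) shows $\Phi\le C\Lambda$. Lemma 3, applied to a pattern minimizing (2), gives the upper bound in (a). The lower bound follows from Lemma 4 if $\varepsilon\le c_0\Lambda$, and from $\Phi\le C\Lambda$ otherwise.

The numbers $\mathbf p\cdot\mathbf l$ form a subgroup of $\mathbb R$, which is discrete or dense. In either case, finitely many patterns approximate its points in a bounded interval to any prescribed accuracy. So the hypothesis of (b) implies $\Phi=o(\Lambda)$. Lemmas 4 and 6 then apply to every sequence of minimizers, and hence uniformly to all minimizers. Replacing each $u$ in (S2) by its approximation $u_{\mathbf d,\alpha}$ proves (b).

Under the hypothesis of (c), Lemma 3 gives $\varepsilon\le T(\mathbf l)+o(1)$. By Lemma 4, the patterns $\mathbf d$ lie in a fixed finite set, with $\mathbf p\cdot\mathbf d\to\mathbf p\cdot\mathbf l$ and $T(\mathbf d)\le\varepsilon+o(1)$. Uniqueness forces $\mathbf d=\mathbf l$ for large $g$, and so $\varepsilon\to T(\mathbf l)$. Finally, $\gamma^{(1)}$ commutes with $\hat L_z$, so $\langle\phi_i,\gamma^{(1)}\phi_j\rangle=0$ whenever $l_i\ne l_j$. This proves (3). ∎

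Impenetrable walls may be placed on the middle circles between the clouds used in Lemma 3. All trial functions and variations above respect such walls, and $e(0)$ changes by $o(1)$, so the proof is unchanged. For ground states with definite compartment populations, $\gamma^{(1)}$ has no matrix elements between compartments. Equation (3) then holds for equal windings too.

## V. Energetics in the original split trap

The trap of [10] is $V=V_b+V_c$, with $V_b=200e^{-2(r-4.04)^4}$. The crater is $V_c=200e^{-(r-9)^4/2}$ for $r\le9$ and $200$ beyond. The pair potential is $0.02\,W$. The numbers below are evaluations of closed-form expressions.

*Lower bound.* The interaction is nonnegative. With $f$ equal to $\sqrt r$ times the radial wavefunction, it suffices to prove

$$
\int_0^\infty\Big[|f'|^2+\Big(\frac3{4r^2}+2V-1.26\Big)|f|^2\Big]dr\ge0 .
$$

We have $V\ge27$ on $[3.04,5.04]$ and $V\ge15.9$ for $r\ge7.5$. On an interval of unit length, $\int(|f'|^2+k^2|f|^2)\ge k\tanh k\,|f(\text{endpoint})|^2$. These regions therefore contribute at least

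$$
7.2\,|f(3.04)|^2+7.2\,|f(5.04)|^2+5.5\,|f(7.5)|^2 .
$$

A boundary term $\beta|f|^2$ equals the Dirichlet integral of a linear continuation of $f$ to zero over the length $1/\beta$. On these continuations $3/(4r^2)<1.26$. It thus suffices to bound the free Dirichlet eigenvalues of the enlarged wells.

The enlarged disk has radius below $3.18$. Its lowest eigenvalue at angular momentum one exceeds $(3.83/3.18)^2>1.26$, since the first positive zero of $J_1$ exceeds $3.83$. The enlarged annulus has width below $2.79$, so its lowest eigenvalue exceeds $(\pi/2.79)^2>1.26$. The energy is therefore at least $0.63$ per boson.

*Upper bound.* Take the Fock state with 80 bosons in $\phi_{\rm in}$ and 20 in $\phi_{\rm out}$, where

$$
\phi_{\rm in}\propto\Big(1-\frac{r^2}{2.9^2}\Big)_+,\qquad\phi_{\rm out}\propto\frac{e^{5i\varphi}}{\sqrt r}\sin\frac{\pi(r-5.14)}{2.26}\quad(5.14\le r\le7.4).
$$

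It has $L=100$. At distance $s$ from an edge of the support, the radial probability densities are at most $24s^2/2.9^3$ and $2\pi^2s^2/2.26^3$, respectively.

Convexity of the quartic exponents bounds the potential tails entering at $r=2.9$, $5.14$ and $7.4$ by $6.83e^{-11.85s}$, $10.71e^{-10.64s}$ and $7.56e^{-8.19s}$. In the disk, $V_c<10^{-100}$. Using $\int_0^\infty s^2e^{-ks}ds=2/k^3$, the potential energies are below $0.0082$ and $0.078$.

The outer radial density is symmetric about its midpoint, so $\langle r^{-2}\rangle\le\frac12(5.14^{-2}+7.4^{-2})$. The one-body energies are thus at most

$$
\frac3{2.9^2}+0.0082<0.365,\qquad\frac{\pi^2}{2(2.26)^2}+\frac{99}8\langle r^{-2}\rangle+0.078<1.392 .
$$

For the interaction, use $\|G*|\phi|^2\|^2\le\int|\phi|^4$. Here $\int|\phi_{\rm in}|^4=9/(5\pi\,2.9^2)<0.0682$ and $\int|\phi_{\rm out}|^4<0.028$. The clouds are $2.24$ apart, so their mutual interaction is below $10^{-10}$. The total energy is less than

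$$
80(0.365)+20(1.392)+0.02\,[3160(0.0682)+190(0.028)]+10^{-10}<62 .
$$

This proves the Proposition. ∎
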